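# Layering Transitions of an Infinitely Long Non-Grafted Polymer Near an Adsorbing Substrate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the layering of a collapsed lattice polymer at an attractive substrate for infinite chain length. For the standard cubic-lattice model we derive the exact low-temperature limit of the free energy. The fraction of adsorbed monomers forms a staircase whose steps are located by the entropies of compact films. In a cavity of any fixed width, with stretched bonds admitted at an exponentially small weight, we prove that layering is a true first-order transition at positive temperature.

---

The thickness of the film that a single macromolecule forms on a solid support matters for coatings and molecular devices. In a poor solvent, adhesion favors a flat film and cohesion favors a compact drop. A basic question is whether the molecule passes between these shapes gradually or by sudden changes of thickness.

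Simulations point to sudden changes. Bachmann and Janke [1] mapped the temperature–solubility diagram of a non-grafted 100-mer in a cavity. They took a two-peaked contact distribution as evidence of a first-order transition from a monolayer to a bilayer, and expected transitions between thicker films to vanish for long chains. Krawczyk et al. [2] simulated up to 256 monomers and argued from ground-state energies that all layering transitions merge into one. Layering is also seen in bond-fluctuation and off-lattice models [3]. Rigorous work addresses the adsorption transition [4] and directed models in two dimensions [5], but we know of no proof of a layering transition for this model. A compact film has extensive entropy and is expected to be critical [6], and the requirement that it be a single chain is nonlocal. Cluster expansions and reflection positivity are therefore not available.

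Here we prove two results for chain length $N\to\infty$. The first concerns the model of Ref. [1] itself and gives its layering diagram as $T\to0$. The second establishes first-order transitions at $T>0$ after a weak relaxation of the bond length.

The chain occupies $N$ distinct sites of $\mathbb Z^2\times\{1,\dots,W\}$, with $W\ge2$, and consecutive monomers are nearest neighbors. Its energy is $E=-n_s-sn_m$, where $n_s$ counts monomers in the bottom layer and $n_m$ counts non-bonded nearest-neighbor pairs. The cavity width $W$ is either fixed or satisfies $N\le W\le e^{o(N)}$. We call the latter case the half-space and write $W=\infty$.

Let $X$ be the number of horizontally adjacent occupied–vacant pairs, plus twice the number of monomers lying directly above a vacant site. Counting horizontal and vertical pairs gives
$$n_m=2N+1-n_s-X/2. \tag{1}$$
With $b=s/T$ and $\delta=(1-s)/T$, the Boltzmann factor is $e^{b(2N+1)}e^{\delta n_s-bX/2}$.

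For finite $W$ we also allow *long bonds*. These join any two non-adjacent sites whose horizontal coordinates each differ by at most 18, and have weight $\kappa=e^{-K}\le1$. We keep Eq. (1) as the definition of $n_m$, which amounts to a stretching energy $s+TK$ per long bond. Dropping the constant factor, we set
$$Z_N=\sum u,\qquad u=\kappa^{\#\text{long bonds}}\,e^{\delta n_s-bX/2}, \tag{2}$$
where the sum runs over chains modulo horizontal translations. The model of Ref. [1] is $\kappa=0$.

A *cover* of a box is a cycle-free set of unit bonds, each with an end in the box, such that every site of the box lies on exactly two of them. Let $P_j(r)$ count the covers of an $r\times r\times j$ box whose bonds leave only through the four vertical faces. Let $P(r)$ count all covers of the cube of side $r$. Covers restrict to covers of sub-boxes, so by subadditivity the entropies
$$\sigma_j=\lim_{r\to\infty}r^{-2}\ln P_j(r),\qquad h=\lim_{r\to\infty}r^{-3}\ln P(r)$$
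exist. Stacking slabs gives $0\le\sigma_j\le jh$. Define
$$\varphi(\delta)=\sup_{1\le j\le W}\frac{\delta+\sigma_j}{j}, \tag{3}$$
where for $W=\infty$ the constant $h$ is included in the supremum.

**Theorem 1.** *Let $2\le W\le\infty$ and fix $\delta$. The lower and upper limits of $N^{-1}\ln Z_N$ as $N\to\infty$ both tend to $\varphi(\delta)$ as $b\to\infty$ and $\kappa\to0$, with $\kappa\equiv0$ allowed. In the same limits, every accumulation point of $\langle n_s\rangle/N$ lies between the one-sided derivatives of $\varphi$.*

*There is a finite $\delta_1$ such that $\varphi'=1$ for $\delta>\delta_1$, while all slopes of $\varphi$ are at most $1/2$ for $\delta<\delta_1$. If $W\ge3$, then $\delta_1>0.06$.*

Thus the contact fraction is a staircase. It equals $1/j$ wherever thickness $j$ alone maximizes Eq. (3). Film entropies, which the ground-state argument of Ref. [2] omits, decide which thicknesses survive in the long-chain limit.

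The monolayer ends at $s=1-\delta_1T+o(T)$. At $s=1$, the case followed in detail in Ref. [1], the 100-mer is a monolayer at low temperature. For the infinite chain with $W\ge3$, the theorem shows that at most half of the monomers are adsorbed as $T\to0$.

**Theorem 2.** *Let $2\le W<\infty$ and let $\Delta$ be sufficiently large. There are $c,b_0>0$ such that the following holds for $b\ge b_0$ and $e^{-cb}\le\kappa\le1$. The limit $f(\delta)=\lim N^{-1}\ln Z_N$ exists for $|\delta|\le\Delta$. There are thicknesses and points*
$$1=j_1<\dots<j_q=W,\qquad \Delta=d_0>d_1>\dots>d_q=-\Delta,$$
*such that on $(d_i,d_{i-1})$ both one-sided derivatives of $f$ are within $2W/\sqrt b$ of $1/j_i$.*

*In particular, $d_1,\dots,d_{q-1}$ are first-order transitions. At $d_1$ the contact fraction jumps from at least $1-2W/\sqrt b$ to at most $1/2+2W/\sqrt b$. If $\kappa=e^{-cb}$ and $b\to\infty$, then $d_1\to\delta_1$, and every corner of $\varphi$ is a limit of such transitions.*

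We begin with Theorem 1. In its proof, constants $C$ depend only on $W$ and $\delta$.

*Proof of Theorem 1.* For the lower bound, take a cover of an $r\times r\times j$ box resting on the substrate. It consists of disjoint paths whose ends protrude from the faces. We join them into one path.

Order the sites of the rectangle in front of a face along a snake, and group the ends into consecutive triples. In each triple in turn, two consecutive ends belong to different paths, and we join these along the snake. Advance the unjoined ends to the next plane and repeat. After $O(\ln r)$ planes, at most two ends remain per face.

Extend these ends to the boundary shell of a common box, enlarged horizontally only. While several paths remain, join the closest pair of ends on different paths by a shortest route in the shell. Such a route contains no other end. Then advance the other ends to the next shell.

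The result is one path inside a box enlarged by $O(\ln r)$. Choose $r$ maximal such that this box has at most $N$ sites, and add a straight tail to reach length $N$. Then $N\sim jr^2$, $n_s\sim r^2$ and $X=o(N)$, and the cover can be read off from the chain and the position of the box. Hence $\liminf N^{-1}\ln Z_N\ge(\delta+\sigma_j)/j$ for all $b$ and $\kappa$. For $W=\infty$, the same construction on all six faces of a cube at height $N/2$ gives the lower bound $h$.

For the upper bound, fix $\eta>0$ and choose three lengths in turn:

- $\ell$, with $\ln P(\ell)\le(h+\eta)\ell^3$;
- a multiple $J\ge\ell/\eta$ of $\ell$ (for finite $W$, take $J=W+1$ instead);
- a multiple $r\ge18$ of $\ell$, with $r^2\ge\eta^{-1}\ln J$ and $\ln P_i(r)\le(\sigma_i+\eta)r^2$ for all $i<J$.

Put $Y=X+2\,\#\text{long bonds}$. There are at most $We^{CN}$ chains, and $u\le e^{\delta n_s-Y\min(b,K)/2}$. Chains with $Y>\eta N/(r^2J)$ are therefore negligible once $b$ and $K$ are large.

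Divide space into $r\times r\times J$ bricks. Call a brick *dirty* if it contains a chain end, an end of a long bond, or a monomer with a vacant site beside or below it. There are $d\le Y+2$ dirty bricks. Every other nonempty brick is filled uniformly from its floor to some height $i\le J$.

If such a brick rests on the substrate and $i<J$, the chain induces a cover of it. Its total weight is at most $e^{r^2(\delta+\sigma_i+\eta)}\le e^{ir^2(\varphi+\eta)}$.

The remaining clean nonempty bricks occur only for $W=\infty$. Each is full or sits on a full or dirty brick, so there are at most $2N/(r^2J)+d$ of them. In each, all but at most $r^2\ell$ monomers lie in full cubes of side $\ell$, and such a cube contributes at most $e^{\ell^3(\varphi+\eta)}$. The leftover monomers and the substrate contacts contribute at most $e^{Cr^2\ell}$ per brick.

A dirty brick contributes at most $e^{Cr^2J}$. Finally, the nonempty bricks form a connected set with at most $N/r^2+d$ members. Their positions and filling heights can be chosen in at most $Wr^2(CJ)^{N/r^2+d}$ ways. Multiplying these bounds gives $\limsup N^{-1}\ln Z_N\le\varphi+C\eta$.

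The statement on $\langle n_s\rangle=\partial_\delta\ln Z_N$ follows by convexity. The monolayer branch of Eq. (3) dominates precisely above
$$\delta_1=\sup_{2\le j\le W}\frac{\sigma_j-j\sigma_1}{j-1},$$
with $h-\sigma_1$ included in the supremum when $W=\infty$. This number is at most $2h$.

To bound $\delta_1$ below, note that covers of a square are six-vertex configurations with free boundary. Their entropy is at most that of square ice [7], so $\sigma_1\le\frac32\ln\frac43<0.4316$.

Next, a $4\times4\times3$ box has $M=3\,777\,388\,236$ Hamiltonian cycles [8]. A $4\times3$ face has 17 bonds. Every cycle uses at least six of them, because each face site has only one neighbor off the face. Let $A(e,e')$ count the cycles that use bond $e$ in the left face and bond $e'$ in the right face. By reflection this $17\times17$ matrix is symmetric, so its largest eigenvalue is at least $36M/17$.

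In a row of $n$ boxes, merge neighboring cycles by replacing two facing copies of a bond with the two bonds across the gap. Open the resulting cycle in the same way at both ends of the row. This produces $\mathbf 1^{\mathsf T}A^n\mathbf 1$ distinct covers of the row. Hence $\sigma_3\ge\frac1{16}\ln(36M/17)>1.425$, and $\delta_1\ge(\sigma_3-3\sigma_1)/2>0.06$. ∎

The proof of Theorem 2 follows the contour strategy of Pirogov, Sinai and Zahradník [9], with restricted ensembles as pure phases [10]. We replace the cluster expansion by an entropy inequality, a tool used in other contour arguments as well [11]. From now on, constants $C$ depend only on $W$ and $\Delta$, and
$$\varepsilon=b^{-1/2},\qquad \tau=b/1000,\qquad \lambda=b/100.$$

Tile the plane with *blocks* of $18\times18$ columns, each made of four *cells* of $9\times9$ columns. Two blocks, or two cells, *touch* if they share a side or a corner, and connectedness refers to touching. Every bond joins equal or touching blocks. Any two sites in equal or touching cells may be bonded. For a set $B$ of blocks, $|B|$ is their number and $B^{(k)}$ is the set of blocks within $k$ touching steps of $B$. A *ring* is a closed chain, with weight $u$ as in Eq. (2).

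The first lemma reconnects pieces of chains without moving any monomer. It combines segment reversal with an Euler tour on a doubled tree, both familiar from routing problems [12].

**Lemma 1.** *Let $B$ be a finite set of blocks, and let $V$ be a finite set of monomers containing the bottom layer of $B$. Suppose $V$ is partitioned into bonded paths, single monomers allowed, all of which end in $B$. Form the multigraph with a vertex for each component of $B$ and an edge for each path. If it is connected and has even degrees, then there is a ring through all of $V$ that differs from the given paths only in bonds with both ends in $B^{(1)}$.*

*Proof.* An Euler tour orders $V$ cyclically. Consecutive monomers are either bonded, or joined by a formal link within one component of $B$.

Suppose two bonds $x\to x'$ and $y\to y'$ both lead from one cell to the same other cell, and at least one of these two cells lies in $B$. Replace the bonds by $xy$ and $x'y'$, reversing the segment between them. This preserves a single cyclic order and reduces the number of bonds between different cells. Repeat as long as possible. A cell can be bonded to only 24 others, so at most 48 bonds now leave each cell of $B$.

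Delete the formal links and all bonds internal to cells of $B$. Each cell of $B$ then has at least $81-48=33$ isolated monomers. Regard the remaining nontrivial paths as edges between the cells containing their ends. The cyclic order shows that contracting the components of $B$ still gives a connected multigraph with even degrees.

In each component choose a spanning tree of touching cells. Add each tree edge once or twice so that all cell degrees become even. This is possible because each component has an even number of odd cells. The resulting multigraph is connected and has degrees at most $48+16$, so an Euler tour passes through each cell between 1 and 32 times.

Divide the isolated monomers of each cell into that many nonempty groups, and run through one group at each passage. All new bonds join equal or touching cells. ∎

A block is *$j$-flat* if exactly the lowest $j$ sites of each of its columns are occupied. It is *good of type $j$* if it and its eight neighbors are $j$-flat, and *bad* if it is not good of any type $0\le j\le W$. Touching good blocks have the same type.

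A *contour* is a connected component of the bad blocks. Every nonzero term of $X$ lies within one contour, and every bad block has such a term in its $3\times3$ neighborhood. Hence a contour $\gamma$ carries a factor at most $e^{-b|\gamma|/18}$.

The *diameter* of a set of blocks is the longer side of its bounding rectangle. The *hull* of a contour is obtained by filling in the bounded side-connected components of its complement. We use the following boundary theorem [13]:

**(T)** If $A$ is a finite connected set of blocks and $U$ is a side-connected component of its complement, then the blocks of $U$ that touch $A$ form a connected set.

Distinct contours do not touch, so their hulls are nested or do not touch. By (T), the blocks just outside a hull are good and of a single type. Diverting a path of blocks around the maximal hulls that it meets gives:

**(G)** Two good blocks have the same type if they are joined by a path that meets only contours whose hulls contain neither block.

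We now define the pure phases. For a square $\Lambda$ of blocks and $1\le j\le W$, consider probability measures $\nu$ on rings in $\Lambda$ whose mean number of $j$-flat blocks is at least $(1-\varepsilon)|\Lambda|$. With $S$ the Shannon entropy and $n$ the number of monomers, put
$$g_j(\delta)=\limsup_{|\Lambda|\to\infty}\ \sup_\nu\ \frac{S(\nu)+\mathbb E_\nu\ln u}{\mathbb E_\nu n},\qquad g=\max_j g_j. \tag{4}$$

A box with an even side has a Hamiltonian cycle of unit bonds, so a completely $j$-flat ring exists. Together with $S(\nu)\le C_0|\Lambda|$, this gives $0\le g_j(0)\le C_0$, where $C_0$ depends only on $W$.

Each quotient in Eq. (4) is affine in $\delta$. Its slope $\mathbb E n_s/\mathbb E n$ lies between $(1-\varepsilon)/(j+\varepsilon W)$ and $1/[j(1-\varepsilon)]$. Therefore
$$g_j(\delta)-\delta/j\ \text{ is Lipschitz with constant }2W\varepsilon. \tag{5}$$
Our aim is to show $f=g$.

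A *domain* $D$ is a finite connected set of blocks. Its *rim* $\partial D$ consists of its blocks that touch the complement $D^c$, and its *core* is $D\setminus\partial D$.

Consider a chain whose two ends lie in the unbounded component of $D^c$ and for which all rim blocks are good of type $j\ge1$. Its monomers and bonds within $D$ form a *filling of type $j$*, and the chain is a *source* of that filling. The weight of a filling is $ue^{-gn}$, counting only the monomers, bonds and terms of $X$ within $D$. A filling is *pure* if at most $\varepsilon|D|$ of its blocks are not $j$-flat.

**Lemma 2.** *The pure fillings of $D$ of a given type have total weight at most $\exp[C(\sqrt b+K)|\partial D|]$.*

*Proof.* Let $e^F$ be this total weight. We will insert the fillings into a reference ring.

Take a large square $\Lambda$. Consider the rings in $\Lambda$ that have a monomer in every block-translate of $D$ contained in $\Lambda$. Give them the weights $ue^{-gn+t\Psi}$, where $\Psi$ counts $j$-flat blocks. Let $\Xi$ be the sum of these weights and $\nu$ the normalized measure.

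Choose the smallest $t\ge0$ for which $\mathbb E\Psi\ge(1-\varepsilon)|\Lambda|$. It exists because the flat ring is allowed. Either $t=0$ or equality holds, so Eq. (4) gives
$$\ln\Xi=S(\nu)+\mathbb E(\ln u-gn+t\Psi)\le t(1-\varepsilon)|\Lambda|+o(|\Lambda|). \tag{6}$$
The flat ring alone gives $\ln\Xi\ge(t-C)|\Lambda|-o(|\Lambda|)$. Hence $t\le C/\varepsilon$ for large $\Lambda$.

Assign each bond to the block of its lexicographically first end. Let $\xi_x$ record the monomers and bonds of block $x$. Write the logarithm of the weight as $\sum_{x\in\Lambda}e_x$, assigning each term of $X$ to a block of $\Lambda$ that contains one of its columns. Order the blocks and set
$$\pi_x=S(\xi_x\mid\xi_y,\ y<x)+\mathbb Ee_x .$$
These numbers are bounded uniformly in $\Lambda$, and they sum to $\ln\Xi$.

For a translate $D_v$ with $D_v^{(4)}\subset\Lambda$, fix $\xi$ outside $D_v^{(2)}$. Let $\mathcal Z_v$ be the sum of $\exp\sum_{x\in D_v^{(3)}}e_x$ over all allowed completions. This is the normalization of the conditional law. Since conditioning reduces entropy,
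$$\mathbb E\ln\mathcal Z_v=S\big(\xi_{D_v^{(2)}}\mid\text{rest}\big)+\sum_{x\in D_v^{(3)}}\mathbb Ee_x\le\sum_{x\in D_v^{(3)}}\pi_x .$$
Averaging over $v$ and using Eq. (6), we obtain
$$\operatorname{avg}_v\mathbb E\ln\mathcal Z_v\le t(1-\varepsilon)|D^{(3)}|+o(1). \tag{7}$$

To bound $\mathcal Z_v$ below, fix the reference ring and write $D$ for $D_v$. Replace the monomers in $D$ by those of a pure filling. Add monomers to $D^{(1)}\setminus D$ so that its lowest $j$ layers are full. Keep only the reference bonds with an end outside $D^{(1)}$ and the filling bonds with an end in the core. The reference ring meets $D$, so we obtain disjoint paths, all ending in
$$B=\partial D\cup(D^{(1)}\setminus D).$$

We check the hypothesis of Lemma 1. By (T) applied to $D$, each component of the complement of the core contains exactly one component of $B$. The reference paths avoid $D$, so they are loops of the multigraph.

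Now follow a source of the filling. Between successive retained paths it stays in one component of the complement of the core. It starts and ends in the unbounded component. It visits every component, because the blocks of $D^{(1)}\setminus D$ are nonempty in the source. The filling paths thus form a closed trail through all vertices, and Lemma 1 produces a ring.

This ring is allowed. A translate of $D$ disjoint from $D$ keeps its monomers. A translate that meets $D$ either equals $D$ or also meets $D^c$. In both cases it contains a rim block, which is nonempty.

The ring agrees with the reference outside $D^{(2)}$, and at most $e^{C|\partial D|}$ fillings produce the same ring. Let $m_v$ count the blocks of $D^{(4)}\setminus D$ that are not $j$-flat in the reference. Apart from the terms of the filling, the sum over $D^{(3)}$ involves at most $C|\partial D|$ monomers and bonds, and at most $Cm_v$ nonzero terms of $X$. Therefore
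$$\ln\mathcal Z_v\ge F+t(1-\varepsilon)|D|-C(1+K)|\partial D|-Cb\,m_v. \tag{8}$$
The average of $\mathbb Em_v$ is at most $C\varepsilon|\partial D|+o(1)$. The terms proportional to $|D|$ in Eqs. (7) and (8) cancel. Letting $|\Lambda|\to\infty$ leaves $F\le C(\varepsilon^{-1}+K+\varepsilon b)|\partial D|$. ∎

Choose $c$ small and $b_0$ large, so that the bound of Lemma 2 is at most $\frac12e^{\tau|\partial D|}$. We next remove the purity condition. Say that a filling has *rank $k$* if all its contours have diameter less than $2^k$, while all components of $D^c$ have diameter at least $2^k$.

**Lemma 3.** *For every $k\ge0$, the fillings of $D$ of rank $k$ and a given type have total weight at most $e^{\tau|\partial D|}$.*

*Proof.* We use induction on $k$. No rim block lies in the hull of a contour of the filling, since that hull would then contain a component of $D^c$. By (G), all blocks of $D$ outside these hulls are $j$-flat. In particular, fillings of rank zero are pure.

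Let $n_i$ be the total number of blocks in contours with diameter in $[2^i,2^{i+1})$. Their hulls contain at most $2^{i+1}n_i$ blocks. An impure filling therefore has $n_i>\varepsilon4^{-i-1}|D|$ for some $i<k$. Let $\Gamma$ be the union of all its contours of diameter at least $2^i$. Then
$$|\Gamma|\ge2^i,\qquad|\Gamma|\ge\varepsilon4^{-i-1}|D|. \tag{9}$$

Consider a component $D'$ of $D\setminus\Gamma$. Each of its rim blocks is good and touches a contour of $\Gamma$ or a component of $D^c$. These sets are too large to lie in the hull of a contour in $D'$. By (G), the rim therefore has a single type, which is determined by the monomers in $\Gamma$.

If this type is zero, then $D'$ is empty, because the source is connected and no bond can jump over the rim. Otherwise $D'$ carries a filling of rank $i$ with the same source.

The monomers in $\Gamma$ and the bonds with an end in $\Gamma$ can be chosen in $e^{C|\Gamma|}$ ways, each of weight at most $e^{(C-b/18)|\Gamma|}$. Also $\sum_{D'}|\partial D'|\le|\partial D|+8|\Gamma|$. By induction, the fillings with a given $\Gamma$ have total weight at most
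$$e^{\tau|\partial D|}\,e^{(C+8\tau-b/18)|\Gamma|}\le e^{\tau|\partial D|}\,e^{-3\lambda|\Gamma|}.$$

At most $C^n$ connected sets of size $n$ contain a given block. Hence
$$\sum_\Gamma e^{-\lambda|\Gamma|}\le\exp\!\big(|D|e^{-\lambda2^{i-1}}\big).$$
By Eq. (9), the remaining factor satisfies
$$e^{-2\lambda|\Gamma|}\le\exp\!\big(-\lambda2^i-\lambda\varepsilon4^{-i-1}|D|\big).$$
For large $b$ we have $e^{-\lambda2^{i-1}}\le\lambda\varepsilon4^{-i-1}$ for all $i\ge0$. The impure fillings thus contribute at most $e^{\tau|\partial D|}\sum_{i\ge0}e^{-\lambda2^i}\le\frac12e^{\tau|\partial D|}$. Lemma 2 bounds the pure ones. ∎

*Proof of Theorem 2.* Given a chain, let $\gamma$ be a contour of maximal diameter. No other contour has $\gamma$ in its hull. By (G), the blocks of the unbounded component of $\gamma^c$ that touch $\gamma$ have type zero, so that component is empty. The chain therefore lies in the bounding rectangle of $\gamma$.

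Join the block of each chain end to $\gamma$ by a straight row of at most $|\gamma|$ blocks. Let $\Gamma$ consist of $\gamma$, these two rows, and all contours that meet or touch them. Then $\Gamma$ is connected, and at least one third of its blocks are bad.

Each bounded component of $\Gamma^c$ has a connected complement that contains both chain ends. By (G) it is empty or carries a filling, and Lemma 3 applies with $k$ large. Summing over connected $\Gamma$ modulo translations gives
$$e^{-gN}Z_N\le C\sum_\Gamma e^{(C+8\tau-b/54)|\Gamma|}\le C.$$
Thus $\limsup N^{-1}\ln Z_N\le g$.

Conversely, fix $j$ and $g'<g_j$. By Eq. (4) and the Gibbs variational inequality, there are $\alpha>0$ and arbitrarily large $\Lambda$ whose rings satisfy $\sum ue^{-g'n}\ge e^{\alpha|\Lambda|}$. By pigeonholing, the rings of one size $n$ that meet one particular row of blocks have total weight at least $e^{g'n+\alpha|\Lambda|/2}$. This weight is also at most $|\Lambda|e^{Cn}$, so $n$ is at least a fixed multiple of $|\Lambda|$.

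Place $k$ copies of $\Lambda$ side by side, each with such a ring. Let $B$ be the strip formed by the chosen row and its two neighbors. Fill the bottom layer of $B$, open each ring at a bond inside $B$, and apply Lemma 1. This adds at most $Ck|\Lambda|^{1/2}$ monomers and loses at most a factor $e^{Cbk|\Lambda|^{1/2}}$, multiplicities included.

Take $k=\lfloor N/(n+C|\Lambda|^{1/2})\rfloor$. Open the resulting ring at a rightmost monomer and add a straight tail to reach length $N$. The tail has $O(N|\Lambda|^{-1/2})+O(1)$ monomers. Letting $N\to\infty$, then $|\Lambda|\to\infty$, then $g'\uparrow g_j$, we get $\liminf N^{-1}\ln Z_N\ge g_j$. Hence
$$f=\max_{1\le j\le W}g_j .$$

By Eq. (5), $g_i-g_j$ is strictly increasing for $i<j$ once $b$ is large. The maximizing thickness therefore changes monotonically and at finitely many points. Since $0\le g_j(0)\le C_0$, it equals $1$ near $\delta=\Delta$ and $W$ near $\delta=-\Delta$ when $\Delta$ is large. Equation (5) now gives the stated slopes and kinks.

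For $\kappa=e^{-cb}$, Theorem 1 gives $f\to\varphi$. By convexity the slopes converge away from the corners of $\varphi$. A transition must therefore approach each corner, and $d_1\to\delta_1$. ∎

In summary, we have determined the low-temperature layering law of the infinitely long polymer in the model of Ref. [1], both in a cavity and in the half-space. We have also proved that its steps become true first-order transitions at positive temperature in every fixed cavity, once long bonds are admitted with a weight as small as $e^{-cs/T}$.

Two questions remain open. First, for strictly rigid bonds, and in the half-space, our jumps are established only in the limit $T\to0$. With rigid bonds the lattice is bipartite, and reconnecting two arbitrary films can require vacancies whose cost is comparable to that of a contour. Second, for $W\ge3$ we have not determined which intermediate thicknesses maximize Eq. (3). In particular, whether the bilayer follows the monolayer is reduced here to a comparison of the entropies $\sigma_j$ and $h$, but is not settled.

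---

[1] M. Bachmann and W. Janke, Phys. Rev. Lett. **95**, 058102 (2005), cond-mat/0502138; see also Phys. Rev. E **73**, 041802 (2006).

[2] J. Krawczyk, A. L. Owczarek, T. Prellberg, and A. Rechnitzer, Europhys. Lett. **70**, 726 (2005), cond-mat/0408310.

[3] J. Luettmer-Strathmann, F. Rampf, W. Paul, and K. Binder, arXiv:0801.0618; M. Möddel, M. Bachmann, and W. Janke, arXiv:0907.3057.

[4] T. Vrbová and S. G. Whittington, J. Phys. A **29**, 6253 (1996).

[5] A. Legrand and N. Pétrélis, arXiv:2007.11313.

[6] J. L. Jacobsen and J. Kondev, Nucl. Phys. B **532**, 635 (1998).

[7] E. H. Lieb, Phys. Rev. **162**, 162 (1967). For the equivalence of free and periodic boundaries, see H. J. Brascamp, H. Kunz, and F. Y. Wu, J. Math. Phys. **14**, 1927 (1973).

[8] J. L. Jacobsen, J. Phys. A **40**, 14667 (2007), arXiv:0709.2322, Sec. 3.2.

[9] S. A. Pirogov and Ya. G. Sinai, Theor. Math. Phys. **25**, 1185 (1975); M. Zahradník, Commun. Math. Phys. **93**, 559 (1984).

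[10] J. Bricmont, K. Kuroda, and J. L. Lebowitz, Commun. Math. Phys. **101**, 501 (1985).

[11] R. Peled and Y. Spinka, arXiv:2010.03177.

[12] G. A. Croes, Oper. Res. **6**, 791 (1958); G. N. Frederickson, M. S. Hecht, and C. E. Kim, SIAM J. Comput. **7**, 178 (1978).

[13] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013), arXiv:0711.1713, generalizing a theorem of Kesten.
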